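\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\dx}{\,\mathrm{d}}
\DeclareMathOperator{\spb}{s}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Eventual domination on non-compact spaces]{Eventual Domination of Semigroups on Non-Compact Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise when one semigroup dominates another for large times in a setting where neither generator need have an eigenvalue. It includes uniformly elliptic operators on $\R^d$ with arbitrary bounded coefficients, and operators on Cayley graphs. The comparison of two spectral bounds, which decides the question in the compact case, is replaced by one such comparison for each positive eigenfunction of each limit operator, together with a condition on the far field of the kernels. The proof rests on a comparison principle for powers of non-commuting positive operators on Banach lattices.

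For Schr\"odinger operators with bounded potentials we deduce that the optimal exponential rate in the comparison of two heat kernels is determined by the Green functions. For periodic potentials we solve the problem of uniform eventual domination completely.
\end{abstract}

\maketitle

\section{Introduction}

Domination of $C_0$-semigroups, that is, the inequality $|e^{tA}f|\le e^{tB}|f|$ for all $f$ and all $t\ge0$, can be read off from stationary objects: from the generators \cite{HSU}, the resolvents \cite[Section~C-II-4]{Nag} or the forms \cite{Ouh}. Gl\"uck and Mugnolo \cite{GM} began the search for such criteria when the inequality is only required for large times. For distinct eventually positive semigroups with suitable smoothing properties, they proved that this \emph{eventual domination} is equivalent to the inequality $\spb(A)<\spb(B)$ between the spectral bounds. Arora and Gl\"uck \cite{AG} later gave sufficient conditions in which $e^{tA}$ need not be eventually positive. Both articles are built around a leading eigenvector of $B$, and on $L^2$ their smoothing assumptions make the semigroups eventually compact. Not even the heat equation on $\R$ is covered.

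On a non-compact space one has to compare two heat kernels at all pairs of points, including points whose distance is proportional to $t$. There, two-sided Gaussian bounds lose a factor $e^{Ct}$ and cannot decide the question. Sharper comparisons are known for localised or otherwise small perturbations of a given operator \cite{BDS,FKP,GP}, and sharp asymptotics are known for periodic coefficients \cite{Nor,HKN}. In general, as stressed in \cite{GP}, the comparison of heat kernels is much less well understood than that of Green functions.

In this article we reduce the parabolic problem to a stationary one, without assuming that the coefficients are periodic or that the operators are close to each other. There are three main results.
\begin{enumerate}[(1)]
\item Suppose that $e^{tB}$ dominates $e^{tA}$, with an exponential margin, between points whose distance exceeds a large multiple of $t$. Then individual and uniform eventual domination are equivalent. They hold if and only if the spectral inequality of Gl\"uck and Mugnolo holds on the principal ideal of every positive eigenfunction of every limit operator of $B$ (Theorem~\ref{thm:main}). For elliptic operators on $\R^d$ with uniformly continuous leading coefficients, this settles uniform eventual domination unless the lower limit of the ratio of the two Riemannian distances at infinity is exactly $1$ (Theorem~\ref{thm:elliptic}).
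\item Schr\"odinger operators belong to this exceptional case. For arbitrary bounded potentials we show that eventual domination with an exponential margin is equivalent to domination of the shifted resolvents of the limit operators \emph{up to a constant factor} (Theorem~\ref{thm:green}). The constant rules out the classical argument, which iterates the resolvent inequality.
\item For periodic potentials we characterise uniform eventual domination, with or without a margin, by principal Floquet eigenvalues (Theorem~\ref{thm:periodic}).
\end{enumerate}
Two borderline situations are not decided here: general principal parts for which the above ratio is $1$, and non-periodic potentials for which the optimal exponential rate is exactly $0$.

The main tool is Theorem~\ref{thm:powers}, which replaces the missing lower bounds for $e^{tB}$. It is in the spirit of Strassen's comparison of large powers in commutative semirings \cite{Str}, which Fritz \cite{Fri} has extended and applied to random walks on abelian groups. The non-commutative version in \cite{ZZ} concerns a different preorder, induced by scalar homomorphisms. Limit operators are a familiar device on unbounded domains, see for instance \cite{BHR}.

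\subsection*{Organisation of the article}
Section~\ref{sec:examples} explains the form of the criterion by two examples. Section~\ref{sec:main} contains the abstract theorems and their proofs. In Section~\ref{sec:appl} we turn to graphs, elliptic operators, nilpotent coverings and Schr\"odinger operators.

\section{Two motivating examples}\label{sec:examples}

\subsection{A diffusion with drift}
On $L^2(\R)$ let $B=\partial^2$ and $A=\frac12\partial^2+\beta\partial+c$ with $\beta,c\in\R$. Then $\spb(A)=c$ and $\spb(B)=0$. At points with $y-x=vt$, the quotient of the two heat kernels is
\[
\sqrt2\,\exp\Big(t\big(c+\tfrac14v^2-\tfrac12(v-\beta)^2\big)\Big).
\]
It is largest for $v=2\beta$, so uniform eventual domination holds if and only if $c<-\beta^2/2$. The spectral bounds do not see this threshold, but the positive eigenfunctions $e^{\theta x}$ of $B$ do. Indeed, $c<-\beta^2/2$ says precisely that $\frac12\theta^2+\beta\theta+c<\theta^2$ for all $\theta\in\R$.

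\subsection{A potential well}
Now let $B=\partial^2+V$ with $0\le V\in C_c(\R)$ and $V\neq0$, so that $\spb(B)>0$. Let $A=\frac12\partial^2+c$ with $0<c<\spb(B)/2$. A positive solution of $Bh=\lambda h$ exists only for $\lambda\ge \spb(B)$, and on each half-line it is comparable to one of the functions $e^{\pm\sqrt\lambda x}$. Hence $e^{tA}h\le Ce^{(c+\lambda/2)t}h$, where $c+\lambda/2<\lambda$. So the test of the first example is passed. Nevertheless, as $x\to\infty$ the kernel of $e^{tB}$ at $(x,x)$ tends to $(4\pi t)^{-1/2}$, while that of $e^{tA}$ equals $e^{ct}(2\pi t)^{-1/2}$. Domination thus fails at every time. The test must also be applied to the operator $\partial^2$, which describes $B$ at infinity.

\section{A characterisation of eventual domination}\label{sec:main}

\subsection{The setting}
The letters $C$ and $c$ denote positive constants which may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

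\subsubsection*{Spaces}
Let $X$ be a connected, complete, non-compact Riemannian manifold with its volume measure $\mu$, or an infinite, connected, locally finite graph with the counting measure $\mu$. We write $\rho$ for the distance and $\ball(x,r)$ for closed balls. We fix a group $G$ of isometries and assume that $X=GQ$ for a compact set $Q$. Then $\mu(\ball(x,1))\asymp1$, and volumes grow at most exponentially. The main example is $X=G=\R^d$. The operators are \emph{not} assumed to be $G$-invariant.

\subsubsection*{Semigroups}
Let $(e^{tA})_{t\ge0}$ and $(e^{tB})_{t\ge0}$ be $C_0$-semigroups on $L^2(X)$ which have continuous kernels $k_A(t,\cdot,\cdot)$ and $k_B(t,\cdot,\cdot)$ for $t\ge1$. We assume:
\begin{enumerate}[(K1)]
\item \emph{Decay:} For each $\alpha>0$ there is $C_\alpha$ such that both kernels are bounded in modulus by $e^{C_\alpha t-\alpha\rho(x,y)}$ for $t\ge1$.
\item \emph{Regularity:} The kernels $a_0:=k_A(1,\cdot,\cdot)$ and $b_0:=k_B(1,\cdot,\cdot)$ are uniformly continuous on $X\times X$.
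\item \emph{Positivity:} The kernel $k_B$ is real, and for each $r>0$ its infimum over $1\le t\le2$ and $\rho(x,y)\le r$ is strictly positive.
\end{enumerate}
The kernel $k_A$ may be complex. Chaining (K3) along a geodesic in $\lfloor t\rfloor$ steps gives, for each $v>0$, a constant $D_v>0$ with
\begin{equation}\label{eq:cone}
k_B(t,x,y)\ge e^{-D_vt}\qquad\text{if } t\ge1 \text{ and } \rho(x,y)\le vt.
\end{equation}
We identify kernels with integral operators. Thus $a^n$ is the kernel of the $n$-th power, and $|a^n|$ is its pointwise modulus.

\subsubsection*{Limit pairs}
A \emph{limit pair} $(a,b)$ is a locally uniform limit of pairs
\[
\big(a_0(g_n\cdot,g_n\cdot),\,b_0(g_n\cdot,g_n\cdot)\big),\qquad g_n\in G.
\]
By the Arzel\`a--Ascoli theorem, the limit pairs form a compact $G$-invariant set, which contains $(a_0,b_0)$. We say that the pair is \emph{at infinity} if the $g_n$ can be chosen such that $g_nQ$ leaves every compact set. Every other limit pair is an isometric copy of $(a_0,b_0)$. By (K1), convergence of kernels implies convergence of their powers. Hence inequalities between $|a_0^n|$, $b_0^n$ and $\rho$ carry over to all limit pairs. In particular, (K1), (K2) and \eqref{eq:cone} hold for them at integer times, with the same constants.

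\subsubsection*{Eigenfunctions}
A \emph{positive eigenfunction} of $b$ is a measurable function $h\colon X\to(0,\infty)$ with $bh=e^\lambda h$ for some $\lambda\in\R$. No integrability is required. By Lemma~\ref{lem:harnack} below, $h$ is continuous and $a$ acts boundedly on the principal ideal $E_h=\{f\in C(X): f/h\text{ is bounded}\}$ with norm $\norm f_h=\sup|f|/h$. We have $\norm{a^n}_h=\sup\,(|a^n|h)/h$, and we put
\[
\spb_h(a):=\lim_{n\to\infty}\tfrac1n\log\norm{a^n}_h .
\]
This is the logarithm of the spectral radius of $a$ on $E_h$. Clearly $\spb_h(b)=\lambda$.

\subsubsection*{Three exponents}
We define the \emph{relative growth bound}, the \emph{far-field bound} and the \emph{relative spectral bound} by
\begin{align*}
\omega(A|B)&:=\limsup_{t\to\infty}\frac1t\log\sup_{x,y}\frac{|k_A(t,x,y)|}{k_B(t,x,y)},\\
\omega_\infty(A|B)&:=\inf_{v>0}\limsup_{t\to\infty}\frac1t\log\sup_{\rho(x,y)\ge vt}\frac{|k_A(t,x,y)|}{k_B(t,x,y)},\\
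\spb(A|B)&:=\sup\big(\spb_h(a)-\spb_h(b)\big).
\end{align*}
The last supremum runs over all limit pairs $(a,b)$ and all positive eigenfunctions $h$ of $b$. Uniform eventual domination holds if $\omega(A|B)<0$ and fails if $\omega(A|B)>0$.

\subsection{Domination of large powers}
Our first theorem needs none of the above structure. It says that domination by a truncated resolvent of $T$, for every value of the spectral parameter, improves to domination by a single power of $T$.

\begin{theorem}\label{thm:powers}
Let $S,T$ be positive operators on a Banach lattice $E$, let $1\le m\le M$ be integers and let $K\ge1$. Assume that
\[
S\le KT^m\qquad\text{and}\qquad S\le\sum_{j=0}^M r^{m-j}T^j\quad\text{for all }r>0 .
\]
Then, with $\gamma_m:=e(m+1)$, we have $S^n\le K^{M^3}\gamma_m^{2n}\,T^{mn}$ for all $n\ge1$.
\end{theorem}

What matters is that $\gamma_m$ is subexponential in $m$ and independent of $M$ and $K$.

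\begin{proof}
By passing to the dual operators we may assume that $E$ is Dedekind complete. Then so is the vector lattice of regular operators on $E$. By Kakutani's theorem, its principal ideal generated by $\sum_{j\le M}T^j$ is isomorphic to $C(Z)$ for a compact, extremally disconnected space $Z$. The operators $S$ and $T^j$ correspond to functions $s,t_j\ge0$ which satisfy the assumed inequalities pointwise.

\emph{Step 1: Types.} We claim that for each $z\in Z$ either $s(z)\le\gamma_mt_m(z)$, or there are $i<m<j$ with
\begin{equation}\label{eq:type}
s(z)\le\gamma_m\,t_i(z)^{\frac{j-m}{j-i}}\,t_j(z)^{\frac{m-i}{j-i}} .
\end{equation}
Let $u$ be any number larger than $t_m(z)$ and than all these geometric means. Then $(t_j(z)/u)^{1/(j-m)}\le(u/t_i(z))^{1/(m-i)}$ for all $i<m<j$. Choose $r_0\in(0,\infty)$ between all left-hand sides and all right-hand sides. Then $t_j(z)\le ur_0^{j-m}$ for $0\le j\le M$. The assumption for $r=r_0e^{1/m}$ gives $s(z)\le u\sum_{j\ge0}e^{(m-j)/m}\le\gamma_mu$, and the claim follows. We assign to $z$ one \emph{type}, $m$ or $(i,j)$, for which the respective inequality holds.

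\emph{Step 2: Balancing.} Let $J_n$ be the set of all $(j_1,\dots,j_n)\in\{0,\dots,M\}^n$ with sum $mn$. We show that, for all $z_1,\dots,z_n\in Z$,
\begin{equation}\label{eq:product}
\prod_{l=1}^ns(z_l)\le K^{M^3}\gamma_m^n\sum_{J_n}\prod_{l=1}^nt_{j_l}(z_l).
\end{equation}
Divide the indices $l$ for which $z_l$ has type $(i,j)$ into blocks of size $j-i$. Fewer than $M$ indices of each type remain, hence at most $M^3$ in total. In a block, consider all ways of giving the label $j_l=i$ to $j-m$ indices and the label $j_l=j$ to the other $m-i$ indices. The mean label is always $m$. The geometric mean of $\prod\gamma_mt_{j_l}(z_l)$ over these labellings is the product of the right-hand sides of \eqref{eq:type} over the block. So one labelling satisfies $\prod s(z_l)\le\prod\gamma_mt_{j_l}(z_l)$ on the block. Give the label $m$ to the indices of type $m$, and also to the remaining indices, for which we use $s\le Kt_m$. This produces an element of $J_n$ and proves \eqref{eq:product}.

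\emph{Step 3: Return to operators.} The map $\Phi(R_1,\dots,R_n)=R_1\cdots R_n$ is positive and $n$-linear on $C(Z)^n$. Take a finite partition of $Z$ into clopen sets $Z_\nu$ and points $z_\nu\in Z_\nu$. Multiply \eqref{eq:product} at $(z_{\nu_1},\dots,z_{\nu_n})$ by $\Phi(1_{Z_{\nu_1}},\dots,1_{Z_{\nu_n}})\ge0$ and sum over all $\nu_1,\dots,\nu_n$. Since $s$ and the $t_j$ are uniform limits of the resulting step functions, refining the partition yields
\[
S^n\le K^{M^3}\gamma_m^n\sum_{J_n}T^{j_1}\cdots T^{j_n}=K^{M^3}\gamma_m^n\,|J_n|\,T^{mn}.
\]
Finally, $|J_n|\le\binom{(m+1)n}{n}\le\gamma_m^n$.
\end{proof}

\subsection{Individual and uniform eventual domination}
We come to the central result of the article.

\begin{theorem}\label{thm:main}
Assume {\upshape(K1)--(K3)}. Then
\begin{equation}\label{eq:formula}
\omega(A|B)=\max\{\spb(A|B),\,\omega_\infty(A|B)\}.
\end{equation}
If $\omega_\infty(A|B)<0$, then the following are equivalent:
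\begin{enumerate}[\upshape(i)]
\item For each $f\in L^2(X)$ there is $t_1$ such that $|e^{tA}f|\le e^{tB}|f|$ for $t\ge t_1$.
\item There are $\varepsilon>0$ and $t_1$ such that $|e^{tA}f|\le e^{-\varepsilon t}e^{tB}|f|$ for all $f\in L^2(X)$ and $t\ge t_1$.
\item $\spb_h(a)<\spb_h(b)$ for every limit pair $(a,b)$ and every positive eigenfunction $h$ of $b$.
\end{enumerate}
\end{theorem}

The equivalence is the non-compact counterpart of \cite[Theorem~3.7]{GM}. Formula \eqref{eq:formula} resembles the description of the growth bound of a single semigroup by its spectral and critical bounds \cite{NP}. We comment on the two conditions before giving the proof.

\emph{The spectral condition.} No uniform gap is required in (iii). If $a\ge0$ and $bh=e^\lambda h$, the Neumann series shows that $\spb_h(a)<\lambda$ if and only if $aw\le e^{\lambda-\varepsilon}w$ for some $w\asymp h$ and some $\varepsilon>0$. So (iii) asks that every positive solution for $B$ be comparable to a strict supersolution for $A$, also in the limit at infinity.

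\emph{The far-field condition.} This only concerns arbitrarily high speeds. In contrast to the full problem, it can often be checked by kernel bounds which lose a factor $e^{Ct}$; see Subsections~\ref{sub:graphs} and~\ref{sub:elliptic}.

We need two lemmas. They concern solutions $u\colon X\to[0,\infty]$ of
\begin{equation}\label{eq:u}
e^\lambda u=bu+\eta\,b(\cdot,y),\qquad 0<u(x)<\infty\text{ for some }x\in X,
\end{equation}
where $(a,b)$ is a limit pair, $y\in X$ and $\eta\ge0$. For $\eta=0$ these are the positive eigenfunctions. For $\eta=1$ an example is the Green function
\[
u_y^\lambda:=\sum_{j\ge1}e^{-\lambda j}b^j(\cdot,y),
\]
provided that it is finite at some point. The first lemma is a Harnack principle.

\begin{lemma}\label{lem:harnack}
Let $\Lambda>0$.
\begin{enumerate}[\upshape(a)]
\item There is $L\ge1$ such that every solution of \eqref{eq:u} with $|\lambda|\le\Lambda$ is finite and strictly positive and satisfies
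\[
u(z')\le Le^{L\rho(z,z')}u(z),\qquad \eta\,b(z,y)\le Le^{-\rho(z,y)}u(z)\qquad(z,z'\in X).
\]
Moreover, the functions $u/u(z)$ on $\ball(z,1)$ have a common modulus of continuity.
\item Let $u_n$ solve \eqref{eq:u} for data $a_n,b_n,\lambda_n,\eta_n,y_n$ with $|\lambda_n|\le\Lambda$, and let $z_n\in X$. Assume that all $\eta_n$ vanish or that $\rho(z_n,y_n)\to\infty$. Then there are a limit pair $(a,b)$, a positive eigenfunction $h$ with $bh=e^\lambda h$ and a point $z$ such that, along a subsequence, $\lambda_n\to\lambda$ and
\[
\frac{(|a_n^j|u_n)(z_n)}{u_n(z_n)}\to\frac{(|a^j|h)(z)}{h(z)}\qquad\text{for all }j\ge1 .
\]
If $(a_n,b_n)=(a_0,b_0)$ for all $n$ and $z_n\to\infty$, then $(a,b)$ is at infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $L_0=\Lambda+D_1+1$ and $U(z)=\int e^{-L_0\rho(z,\cdot)}u\dx\mu$. From $b^ju\le e^{\lambda j}u$ and \eqref{eq:cone} we get $\int_{\ball(z,j)}u\dx\mu\le e^{(\Lambda+D_1)j}u(z)$. Summing over $j$ gives $U\le Cu$. Since $U(z')\le e^{L_0\rho(z,z')}U(z)$, the function $U$ is finite everywhere.

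We have $u\ge c\eta$ on $\ball(y,1)$, so $U\ge c\eta e^{-L_0\rho(\cdot,y)}$. Now (K1) gives $\eta b(\cdot,y)\le Ce^{-\rho(\cdot,y)}U$ and $bu\le CU$. Hence $u\asymp U$, and both inequalities follow.

For $\rho(z,z')\le1$, the geometric mean of the bounds from (K1) and (K2) gives $|b(z',\cdot)-b(z,\cdot)|\le\vartheta(\rho(z,z'))e^{-L_0\rho(z,\cdot)}$ with $\vartheta(0+)=0$. By \eqref{eq:u}, it follows that $|u(z')-u(z)|\le C\vartheta(\rho(z,z'))u(z)$.

(b) Choose $g_n\in G$ with $g_n^{-1}z_n\in Q$. Along a subsequence, these points, the numbers $\lambda_n$, the translated pairs and the functions $u_n(g_n\cdot)/u_n(z_n)$ all converge. By (a), the source term vanishes in the limit. By (a) and (K1), dominated convergence applies to the integrals.
\end{proof}

\begin{lemma}\label{lem:green}
Assume {\upshape(iii)} and let $\Lambda>0$. There are $C,\varepsilon>0$ such that
\[
|a^m(x,y)|\le Ce^{(\lambda-\varepsilon)m}u_y^\lambda(x)
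\]
for all limit pairs $(a,b)$, all $|\lambda|\le\Lambda$, all $m\ge1$ and all $x,y\in X$.
\end{lemma}

\begin{proof}
All constants below depend only on $\Lambda$ and the two semigroups.

\emph{Step 1: Eigenfunctions.} There is $J$ with the following property. For every limit pair, every positive eigenfunction $h$ with $|\lambda|\le\Lambda$ and every $z\in X$, some $j\in\{1,\dots,J\}$ satisfies $(|a^j|h)(z)\le\frac12e^{\lambda j}h(z)$. Otherwise Lemma~\ref{lem:harnack}(b) would produce a limit with $(|a^j|h)(z)\ge\frac12e^{\lambda j}h(z)$ for all $j$, contrary to (iii).

Put $N_n=e^{-\lambda n}\norm{a^n}_h$. Since $|a^n|h\le\norm{a^{n-j}}_h|a^j|h$, we get $N_n\le\frac12\max_{1\le j\le J}N_{n-j}$ for $n>J$. The numbers $N_1,\dots,N_J$ are uniformly bounded. So there is one $n$, fixed from now on, such that always
\begin{equation}\label{eq:quarter}
|a^n|h\le\tfrac14e^{\lambda n}h .
\end{equation}
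Another application of Lemma~\ref{lem:harnack}(b) gives $R>0$ such that all solutions of \eqref{eq:u} with $|\lambda|\le\Lambda$ satisfy
\begin{equation}\label{eq:half}
|a^n|u\le\tfrac12e^{\lambda n}u\qquad\text{outside }\ball(y,R).
\end{equation}

\emph{Step 2: Removing the pole.} We may assume that $u_y^\lambda(x)<\infty$. The proof of Lemma~\ref{lem:harnack}(a) also applies to the transpose of $b$, and shows that $u_{y'}^\lambda(x)<\infty$ for all $y'$. As $y'\to\infty$, a subsequence of $u_{y'}^\lambda/u_{y'}^\lambda(y)$ therefore converges to a function $h>0$ with $bh=e^\lambda h$ and $h(y)=1$.

Let $u=u_y^\lambda/u_y^\lambda(y)$ and $w=\min\{h,\,L^2e^{2LR}u\}$. Then $w=h$ on $\ball(y,R)$, so \eqref{eq:quarter} and \eqref{eq:half} give $|a^n|w\le\frac12e^{\lambda n}w$ on all of $X$. Moreover, $w\ge L^{-1}e^{-L\rho(\cdot,y)}$, whence $|a^r(\cdot,y)|\le Cw$ for $1\le r\le n$ by (K1). Writing $m=qn+r$, we obtain
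\[
|a^m(x,y)|\le C2^{-q}e^{\lambda qn}w(x).
\]
Finally, $w\le Cu_y^\lambda$, because $u_y^\lambda(y)\ge e^{-\Lambda}b(y,y)\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $\omega_\infty(A|B)<0$. Choose $v,\delta>0$ and $t_0\ge1$ with
\begin{equation}\label{eq:far}
|k_A(t,x,y)|\le e^{-\delta t}k_B(t,x,y)\qquad\text{if }t\ge t_0\text{ and }\rho(x,y)\ge vt .
\end{equation}
Together with (K1) and \eqref{eq:cone}, this gives
\begin{equation}\label{eq:apriori}
|k_A(t,\cdot,\cdot)|\le e^{Ct}k_B(t,\cdot,\cdot)\qquad\text{for }t\ge t_0 .
\end{equation}

``(iii) $\Rightarrow$ (ii)'' We claim that for every sufficiently large $m$ there is $M\ge2m$ with
\begin{equation}\label{eq:window}
2\gamma_m^2|a_0^m(x,y)|\le\sum_{j=1}^Me^{\lambda(m-j)}b_0^j(x,y)\qquad\text{for all }x,y\in X,\ \lambda\in\R .
\end{equation}
Let $m\ge\max\{t_0,2\}$ satisfy $2\gamma_m^2\le e^{\delta m}$. Suppose that, for each $M\ge 2m$, inequality \eqref{eq:window} fails at some $(x_M,y_M,\lambda_M)$. The term $j=m$ and \eqref{eq:far} show that $\rho(x_M,y_M)\le vm$. The left-hand side of \eqref{eq:window} is at most $e^{Cm}$. The terms $j=2m$ and $j=\lceil m/2\rceil$, estimated by \eqref{eq:cone}, therefore show that $|\lambda_M|\le\Lambda$ for a number $\Lambda$ which depends neither on $m$ nor on $M$.

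Move $x_M$ into $Q$ by an element of $G$ and let $M\to\infty$ along a subsequence. We obtain a limit pair $(a,b)$, points $x,y$ and a number $|\lambda|\le\Lambda$ such that
\[
0<e^{\lambda m}u_y^\lambda(x)\le2\gamma_m^2|a^m(x,y)|<\infty .
\]
Lemma~\ref{lem:green} now gives $1\le2C\gamma_m^2e^{-\varepsilon m}$, with $C$ and $\varepsilon$ independent of $m$. This is false for large $m$, and the claim follows.

Fix such an $m$. By \eqref{eq:apriori} and \eqref{eq:window}, Theorem~\ref{thm:powers} applies to $S=2\gamma_m^2|a_0^m|$ and $T=b_0$ on $L^2(X)$. It yields $|a_0^{mn}|\le C2^{-n}b_0^{mn}$ for all $n$. Writing $t=mn+r$ with $r\in[t_0,t_0+m]$ and using \eqref{eq:apriori} at time $r$, we obtain (ii).

``(ii) $\Rightarrow$ (i)'' There is nothing to prove.

``(i) $\Rightarrow$ (iii)'' \emph{Step 1: Domination at infinity.} The positive cone of $L^2$ is covered by the closed sets $F_n=\{f\ge0:|a_0^jf|\le b_0^jf\text{ for all }j\ge n\}$. By Baire's theorem there are $n\ge t_0$, $f_0\in F_n$ and $r>0$ such that $f_0+f\in F_n$ for all $f\ge0$ with $\norm f_2\le r$. By scaling,
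\[
|a_0^nf|\le b_0^nf+2r^{-1}\norm f_2\,b_0^nf_0\qquad\text{for all }f\ge0 .
\]
The function $b_0^nf_0$ vanishes at infinity by (K1). Applying the inequality to translates of functions $0\le f\in C_c(X)$, we get $|a^n|\le b^n$ for all limit pairs at infinity.

\emph{Step 2: Strictness at infinity.} For such a pair we have
\[
b^{3n}-|a^{3n}|\ge b^n(b^n-|a^n|)b^n .
\]
Let $\rho(x,y)\le3vn$ and choose $x'$ with $\rho(x,x')=\lceil vn\rceil+2$. Restrict the double integral on the right to $\ball(x,1)\times\ball(x',1)$. There $b^n-|a^n|\ge(1-e^{-\delta n})b^n$ by \eqref{eq:far}. So the right-hand side at $(x,y)$ is at least a constant $c>0$, by \eqref{eq:cone}. Since $b^{3n}$ is bounded, and since \eqref{eq:far} covers the case $\rho(x,y)\ge3vn$, there is $q<1$ with
\begin{equation}\label{eq:strict}
|a^{3n}|\le qb^{3n}\qquad\text{for all limit pairs at infinity.}
\end{equation}
This proves (iii) for these pairs.

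\emph{Step 3: The pair $(a_0,b_0)$.} Let $b_0h=e^\lambda h$, and put $P=e^{-\lambda}a_0$ and $\Pi=e^{-\lambda}b_0$. Both operators leave $E_h^0:=hC_0(X)$ invariant, and their powers have the same norms there as on $E_h$. Fix $q'\in(q,1)$. By \eqref{eq:strict} and Lemma~\ref{lem:harnack}(b), we have $|P^{3n}|h\le q'h$ outside a compact set. The product of a compactly supported cut-off function with $P^{3n}$ is compact, by the Arzel\`a--Ascoli theorem. So $P$ has essential spectral radius less than $1$ on $E_h^0$.

Suppose that $\spb_h(a_0)\ge\lambda$. Then $P$ has an eigenvalue of modulus at least $1$, with an eigenvector $\varphi\in E_h^0$ of norm $1$. The function $(\Pi|\varphi|)/h$ vanishes at infinity, and it is less than $1$ everywhere since $b_0>0$. Hence $\Pi|\varphi|\le(1-2\varepsilon)h$ for some $\varepsilon>0$.

Let $P_1$ be the spectral projection of $P$ for the spectral values of modulus at least $1$. It has finite rank, and $C_c(X)$ is dense in $E_h^0$. So there is $f\in C_c(X)$ with $P_1f=\varphi$ and $\norm{f-\varphi}_h\le\varepsilon$. Then $\liminf_j\norm{P^jf}_h\ge1$, whereas $\Pi^j|f|\le(1-\varepsilon)h$ for all $j\ge1$. This contradicts (i).

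It remains to prove \eqref{eq:formula}, for which we drop the assumption on $\omega_\infty$. The inequality ``$\ge$'' holds since kernel inequalities pass to limit pairs. If a real number $\tau$ exceeds the maximum, then $A-\tau$ and $B$ have a negative far-field bound and satisfy (iii). Hence they satisfy (ii), and $\omega(A|B)<\tau$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Operators on infinite graphs}\label{sub:graphs}
Let $X$ be a graph as in Section~\ref{sec:main}, for instance a Cayley graph of any infinite, finitely generated group. Let $A=(A_{xy})$ and $B=(B_{xy})$ be matrices with bounded entries which vanish for $\rho(x,y)>1$, and let $B$ be real.

\begin{prop}
Assume that $B_{xy}\ge c>0$ and $|A_{xy}|\le qB_{xy}$ for all neighbours $x,y$, where $0<q<1$. Then $\omega_\infty(A|B)=-\infty$, and assertions {\upshape(i)--(iii)} of Theorem~\ref{thm:main} are equivalent.
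\end{prop}

\begin{proof}
Let $N$ be the off-diagonal part of $B$. Entrywise, $|e^{tA}|\le e^{Ct}e^{tqN}$ and $e^{-Ct}e^{tN}\le e^{tB}\le e^{Ct}e^{tN}$. Since $N^n(x,y)=0$ for $n<\rho(x,y)$, the exponential series gives (K1) and (K3), as well as $|k_A|\le e^{Ct}q^{\rho(x,y)}k_B$. Condition (K2) is trivial.
\end{proof}

\subsection{Uniformly elliptic operators on $\R^d$}\label{sub:elliptic}
Let $A$ and $B$ be operators on $L^2(\R^d)$ of the form $\diver(\calA\nabla\cdot)+\beta\cdot\nabla+V$. The coefficients are real, measurable and bounded, and $\calA$ is symmetric and uniformly positive definite. By the theory of Nash and Aronson \cite{Aro}, the kernels are uniformly H\"older continuous at each time $t>0$, and
\begin{equation}\label{eq:aronson}
ct^{-d/2}e^{-C|x-y|^2/t-Ct}\le k(t,x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t+Ct}.
\end{equation}
So (K1)--(K3), and hence Theorem~\ref{thm:main}, hold for every such pair.

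Now assume that both leading coefficients are uniformly continuous. Let $\rho_A$ and $\rho_B$ be the distances of the respective Riemannian metrics $\calA^{-1}$, and put
\[
\kappa:=\liminf_{|x-y|\to\infty}\frac{\rho_A(x,y)}{\rho_B(x,y)} .
\]

\begin{theorem}\label{thm:elliptic}
If $\kappa>1$, then $\omega(A|B)=\spb(A|B)$, and assertions {\upshape(i)--(iii)} of Theorem~\ref{thm:main} are equivalent. If $\kappa<1$, then $e^{tA}\le e^{tB}$ fails for every $t\ge1$.
\end{theorem}

\begin{proof}
It suffices to show that, for each $\delta\in(0,1)$ and all $t\ge1$,
\begin{equation}\label{eq:sharp}
e^{-C_\delta t-(1+\delta)\rho_A(x,y)^2/4t}\le k_A(t,x,y)\le e^{C_\delta t-(1-\delta)\rho_A(x,y)^2/4t},
\end{equation}
and likewise for $B$. Indeed, for $\kappa>1$ this gives $\omega_\infty(A|B)=-\infty$, and for $\kappa<1$ it shows that $k_A/k_B$ is unbounded at each time $t\ge1$. Estimates of this kind are known \cite{Dav,NS}; we include the argument.

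For the upper bound we use Davies' method. Let $\psi$ be bounded and Lipschitz with $\langle\calA\nabla\psi,\nabla\psi\rangle\le\alpha^2$. The form of $A$ shows that $e^\psi e^{tA}e^{-\psi}$ has norm at most $e^{(\alpha^2+C\alpha+C)t}$ on $L^2$. At time $\tau=1/(3+3\alpha^2)$, its norms from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$ are at most $C\tau^{-d/4}$ by \eqref{eq:aronson}. So
\[
k_A(t,x,y)\le C(1+\alpha)^de^{(\alpha^2+C\alpha+C)t-\psi(x)+\psi(y)}\qquad(t\ge1).
\]
Now take $\alpha=\rho_A(x,y)/2t$ and $\psi=\alpha\min\{\rho_A(\cdot,y),\rho_A(x,y)\}$.

For the lower bound, rescale space by $\sqrt\tau$ around arbitrary base points and let $\tau\to0$. Along subsequences the leading coefficients converge locally uniformly to a constant matrix, and the other coefficients tend to $0$. By the Nash--Aronson estimates, the rescaled kernels converge locally uniformly to the corresponding Gaussian. Hence for each $N\ge1$ there is $\tau_N\in(0,1]$ such that
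\[
k_A(\tau,z,z')\ge\tau^{-d/2}e^{-N^2/4-CN}\qquad\text{if }\tau\le\tau_N,\ \rho_A(z,z')\le(N+2)\sqrt\tau,
\]
with $C$ independent of $N$. Let $n=\lceil\max\{\rho_A(x,y)^2/(N^2t),\,t/\tau_N\}\rceil$ and $\tau=t/n$. Chaining through $\rho_A$-balls of radius $\sqrt\tau$ along a geodesic gives $k_A(t,x,y)\ge e^{-n(N^2/4+CN)}$. For large $N$, this is the lower bound in \eqref{eq:sharp}.
\end{proof}

\subsection{Periodic operators and nilpotent coverings}
Let $X$ be a normal covering of a compact manifold or of a finite graph, with infinite nilpotent deck group $G$. This includes $X=\R^d$ with $G=\Z^d$. Assume that both kernels are $G$-invariant and that both satisfy (K1)--(K3). Then $(a_0,b_0)$ is the only limit pair.

For $\theta\in\Hom(G,\R)$, call $f\in C(X)$ \emph{$\theta$-multiplicative} if $f(gx)=e^{\theta(g)}f(x)$ for all $g$ and $x$. On these functions $a_0$ and $b_0$ act as compact, strongly positive operators. By the Krein--Rutman theorem, each has exactly one positive eigenvector up to scaling. We denote the eigenvalues by $e^{\Lambda_A(\theta)}$ and $e^{\Lambda_B(\theta)}$.

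\begin{theorem}
If $\omega_\infty(A|B)<0$, then $e^{tB}$ eventually dominates $e^{tA}$, individually or uniformly, if and only if $\Lambda_A(\theta)<\Lambda_B(\theta)$ for all $\theta\in\Hom(G,\R)$.
\end{theorem}

\begin{proof}
A $\theta$-multiplicative positive eigenfunction $h$ of $b_0$ satisfies $\spb_h(a_0)=\Lambda_A(\theta)$ and $\spb_h(b_0)=\Lambda_B(\theta)$. So the condition is necessary.

Conversely, fix $\lambda\in\R$ and $o\in X$. The set $H$ of positive solutions of $b_0h=e^\lambda h$ with $h(o)=1$ is convex, and it is compact by Lemma~\ref{lem:harnack}. Its extreme points $h$ are multiplicative. This goes back to Margulis \cite{Mar}, see also \cite{LP}, and we recall the argument.

Let $G=G_1\supseteq G_2\supseteq\cdots$ be the lower central series. Assume that $h$ is $G_{i+1}$-invariant, as is the case for large $i$. For $g\in G_i$, $g'\in G$ and $z\in Q$ we have $h(gg'z)=h(g'gz)\le C_gh(g'z)$. Since $h(g\cdot)$ is an eigenfunction, extremality gives $h(g\cdot)=e^{\theta(g)}h$ for a homomorphism $\theta\colon G_i\to\R$. Suppose that $i\ge2$, and let $g=[g_1,g_2]$ with $g_1\in G_{i-1}$ and $g_2\in G$. The element $[g_1^n,g_2^n]$ equals $g^{n^2}$ modulo $G_{i+1}$ and moves $o$ by $O(n)$. Hence $n^2\theta(g)=O(n)$, so $\theta(g)=0$, and $h$ is $G_i$-invariant. Descending to $i=1$ shows that $h$ is multiplicative.

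For each multiplicative $h\in H$, the assumption gives $n$ with $\norm{a_0^n}_h<\frac12e^{\lambda n}$. This norm is a maximum over $Q$, so it is continuous on the compact set of multiplicative elements of $H$. Taking a common multiple, we find one $n$ with $a_0^nh\le\frac12e^{\lambda n}h$ for all of them. By the Krein--Milman theorem this holds for all $h\in H$, which gives (iii).
\end{proof}

\subsection{Schr\"odinger operators with bounded potentials}\label{sub:schroedinger}
Let $A=\Delta+W$ and $B=\Delta+V$ with real $V,W\in L^\infty(\R^d)$. Here $\kappa=1$, and the far field has to be analysed as well. Write $k_V$ for the heat kernel of $\Delta+V$, and
\[
\calG_V^\lambda(x,y)=\int_0^\infty e^{-\lambda t}k_V(t,x,y)\dx t\in(0,\infty]
\]
for its Green function. For $\lambda>\spb(\Delta+V)$ this is the kernel of the resolvent. The \emph{hull} of $(V,W)$ is the weak$^*$ closure of the set of joint translates of the two potentials.

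\begin{theorem}\label{thm:green}
The number $\omega(A|B)$ is the infimum of all $\omega\in\R$ for which there is a constant $C$ such that
\begin{equation}\label{eq:greendom}
\calG_{W'}^{\lambda+\omega}\le C\,\calG_{V'}^\lambda\qquad\text{for all }(V',W')\text{ in the hull and all }\lambda>\spb(\Delta+V').
\end{equation}
In particular, $e^{tA}\le e^{-\varepsilon t}e^{tB}$ holds for some $\varepsilon>0$ and all large $t$ if and only if \eqref{eq:greendom} holds for some $\omega<0$.
\end{theorem}

If $\spb(\Delta+V')$ is constant on the hull, as for uniformly almost periodic $V$, then it suffices to check \eqref{eq:greendom} for $(V,W)$ itself. This follows from Fatou's lemma on the left and dominated convergence on the right.

Let $g_t$ be the Gaussian kernel of $e^{t\Delta}$, and let $(\beta_r)_{r\in[0,1]}$ be a standard Brownian bridge. By the Feynman--Kac formula, $k_V(t,x,y)=g_t(y-x)\,p_V(t,x,y)$, where
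\begin{equation}\label{eq:fk}
p_V=\E e^{tY_V},\qquad Y_V=\int_0^1V\big(x+r(y-x)+\sqrt{2t}\,\beta_r\big)\dx r .
\end{equation}

\begin{lemma}\label{lem:lip}
We have $|\partial_t\log p_V(t,x,y)|\le D$, where $D$ depends only on $d$ and $\norm V_\infty$.
\end{lemma}

\begin{proof}
After adding a constant, we may assume that $1\le V\le K$. We have $p_V=\sum_{n\ge0}p_n$ with $p_n=t^n\E Y_V^n/n!$, so that $np_n\le Ktp_{n-1}$. The moment $\E Y_V^n$ is an integral over $r_1,\dots,r_n$ of terms $I(t)=\E F(\sqrt t\,\xi)$. Here $\xi$ is a standard Gaussian vector in $\R^{nd}$, and $1\le F\le K^n$ does not depend on $t$. Differentiating the Gaussian density gives
\[
tI'(t)/I(t)=\tfrac12\,\tilde\E(|\xi|^2-nd),
\]
where $\tilde\E$ is the expectation with the additional density $F(\sqrt t\,\xi)/I(t)\le K^n$. By Jensen's inequality, $\exp(\tilde\E|\xi|^2/4)\le K^n2^{nd/2}$. Therefore $|tI'|\le CnI$, and so $|p_n'|\le Cnp_n/t\le CKp_{n-1}$. Now sum over $n$.
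\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:green}]
Tensor powers of a bounded weak$^*$ convergent sequence converge weak$^*$. The series in the last proof thus shows that weak$^*$ convergence of potentials implies pointwise convergence of the heat kernels. So the limit pairs are exactly the time-one kernels of the elements of the hull.

If $\omega>\omega(A|B)$, then $k_W\le Ce^{\omega t}k_V$ for all $t>0$, since bounded times are covered by \eqref{eq:fk}. This inequality passes to the hull, and integration gives \eqref{eq:greendom}.

Conversely, assume \eqref{eq:greendom}. By shifting $W$ we may take $\omega=0$. In view of \eqref{eq:formula}, we have to show that $\spb(A|B)\le0$ and $\omega_\infty(A|B)\le0$.

\emph{The relative spectral bound.} Let $A'=\Delta+W'$ and $B'=\Delta+V'$ with $(V',W')$ in the hull, and let $e^{B'}h=e^\lambda h$ with $h>0$. Schur's test gives $\spb(B')\le\lambda$. By Lemma~\ref{lem:harnack} and \eqref{eq:fk}, we have $e^{sA'}h\asymp h\asymp e^{sB'}h$ uniformly in $s\in[0,1]$. For $\lambda'>\lambda$ it follows that
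\[
e^{-\lambda'n}e^{nA'}h\le C\int_n^{n+1}e^{-\lambda't}e^{tA'}h\dx t\le C\calG_{V'}^{\lambda'}h\le Ch,
\]
with constants independent of $n$. Hence $\spb_h(e^{A'})\le\lambda$.

\emph{The far field.} Let $\delta>0$, $t\ge1$ and $\lambda=|x-y|^2/4t^2$. For $u>0$ we have
\[
e^{-\lambda tu}g_{tu}(y-x)=(4\pi t)^{-d/2}e^{-2\lambda t}\,u^{-d/2}e^{-\lambda t(u-1)^2/u}.
\]
By Lemma~\ref{lem:lip}, the functions $\log p_V$ and $\log p_W$ change by at most $Dt|u-1|$ between the times $t$ and $tu$. If $\lambda\ge2D(D+\delta)/\delta$, then
\[
D|u-1|\le\delta+\lambda\frac{(u-1)^2}{2u}\qquad\text{for all }u>0 .
\]
Put $H(s)=\int_0^\infty u^{-d/2}e^{-s(u-1)^2/u}\dx u$. By Laplace's method, $H(s)\asymp s^{-1/2}$ for $s\ge1$. For large $\lambda$, the inequality $\calG_W^\lambda(x,y)\le C\calG_V^\lambda(x,y)$ now gives
\[
e^{-\delta t}H(3\lambda t/2)\,p_W(t,x,y)\le Ce^{\delta t}H(\lambda t/2)\,p_V(t,x,y).
\]
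So $k_W\le Ce^{2\delta t}k_V$ whenever $|x-y|/t$ exceeds a number depending on $\delta$. Hence $\omega_\infty(A|B)\le2\delta$ for every $\delta>0$.
\end{proof}

\subsection{Schr\"odinger operators with periodic potentials}
Finally, let $V$ and $W$ be bounded, real and $\Z^d$-periodic, with mean values $\overline V$ and $\overline W$. For $\theta\in\R^d$, let $\Lambda_V(\theta)$ be the principal eigenvalue of $\Delta+2\theta\cdot\nabla+|\theta|^2+V$ on the torus. It is algebraically simple, hence analytic in $\theta$. Moreover, $|\Lambda_V(\theta)-|\theta|^2|\le\norm V_\infty$ and $\Lambda_V(0)=\spb(\Delta+V)$. Let $\varphi_\theta^V>0$ be the eigenfunction with mean value $1$. In this setting a direct argument also decides the case $\omega(A|B)=0$.

\begin{theorem}\label{thm:periodic}
If $V\ne W$, then the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $e^{t(\Delta+W)}\le e^{t(\Delta+V)}$ for at least one $t>0$.
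\item $e^{t(\Delta+W)}\le e^{-\varepsilon t}e^{t(\Delta+V)}$ for some $\varepsilon>0$ and all large $t$.
\item $\sup_{\theta\in\R^d}\big(\Lambda_W(\theta)-\Lambda_V(\theta)\big)<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the exponential change of measure, as in \cite{HKN}, but we need all constants to be uniform in $\theta$. Write $\varphi=\varphi_\theta^V$. The eigenvalue equation at time $1$ reads
\[
e^{\Lambda_V(\theta)-|\theta|^2}\varphi(x)=\int g_1(y-x-2\theta)\,p_V(1,x,y)\,\varphi(y)\dx y,
\]
so $\varphi\asymp1$. The function $(\Delta+2\theta\cdot\nabla)\varphi$ is thus bounded. The symbol of this operator at $k\in\Z^d$ has modulus at least $4\pi^2|k|^2$, so $\norm\varphi_{H^2}\le C$. Dividing the eigenvalue equation by $\varphi$ and integrating over the torus gives
\begin{equation}\label{eq:mean}
\Lambda_V(\theta)=|\theta|^2+\overline V+\int|\nabla\log\varphi_\theta^V|^2\dx x .
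\end{equation}
The kernels
\[
P_t(x,y)=e^{\theta\cdot(y-x)-\Lambda_V(\theta)t}\,k_V(t,x,y)\,\varphi(y)/\varphi(x)
\]
are Markovian and lie between $e^{\mp C(1+t)}g_t(y-x-2\theta t)$. In particular, for fixed $t$ their projections to the torus are bounded below by a positive constant.

``(iii) $\Rightarrow$ (ii)'' For $t\ge1$ we have $P_t\le\sup P_1\le C$. The same bound for $W$ gives
\begin{equation}\label{eq:upper}
k_W(t,x,y)\le Ce^{\Lambda_W(\theta)t-\theta\cdot(y-x)}\qquad\text{for all }\theta .
\end{equation}
Given $x,y$ and a large $t$, let $\theta$ minimise $\Lambda_V(\theta)t-\theta\cdot(y-x)$, so that $y-x=t\nabla\Lambda_V(\theta)$. Let $(X_n)$ be the Markov chain with kernel $P_1$ which starts at $x$. Its increments minus $2\theta$ have bounded conditional second moments, and its projection to the torus satisfies Doeblin's condition. Hence the covariances of the increments decay geometrically. The stationary mean increment $v$ therefore satisfies
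\[
|v-2\theta|\le C\qquad\text{and}\qquad\E|X_n-x-nv|^2\le Cn .
\]
For $\zeta\in\R^d$ we have $\E e^{\zeta\cdot(X_n-x)}\asymp e^{n(\Lambda_V(\theta+\zeta)-\Lambda_V(\theta))}$. Jensen's inequality gives $\zeta\cdot v\le\Lambda_V(\theta+\zeta)-\Lambda_V(\theta)$, so $v=\nabla\Lambda_V(\theta)$.

Take $n=\lfloor t-\sqrt t\rfloor$ and $\tau=t-n$. With probability at least $\frac12$ we have $|y-X_n-2\theta\tau|\le C\tau$, and then $P_\tau(X_n,y)\ge e^{-C\tau}$. Thus $P_t(x,y)\ge e^{-C\sqrt t}$. Together with \eqref{eq:upper}, this gives
\[
k_W(t,x,y)\le e^{(\Lambda_W(\theta)-\Lambda_V(\theta))t+C\sqrt t}\,k_V(t,x,y),
\]
and (ii) follows.

``(ii) $\Rightarrow$ (i)'' is immediate.

``(i) $\Rightarrow$ (iii)'' Fix $t$ as in (i). Applying the powers of both operators to $e^{\theta\cdot x}$ shows that $\Lambda_W\le\Lambda_V$. Suppose that $\varepsilon_n:=\Lambda_V(\theta_n)-\Lambda_W(\theta_n)\to0$ for some sequence $(\theta_n)$. We show that $V=W$.

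\emph{Step 1: The mean values agree.} For $\theta=\theta_n$, the periodic function $f_n=\varphi_{\theta_n}^W/\varphi_{\theta_n}^V$ satisfies $P_tf_n\ge e^{-\varepsilon_nt}f_n$ by (i). Evaluating this at a maximum point and using the lower bound for $P_t$ on the torus, we get $\int(\max f_n-f_n)\dx x\to0$. In view of the normalisation, $\varphi_{\theta_n}^W-\varphi_{\theta_n}^V\to0$ in $L^1$. By the $H^2$-bound, both sequences converge in $H^1$ to the same limit along a subsequence. Now \eqref{eq:mean} gives $\overline V=\overline W$. We may assume that both mean values are $0$.

\emph{Step 2: The Fourier coefficients agree.} Put $y=x+z$ in \eqref{eq:fk}. Let $\langle\cdot\rangle$ denote the average over $x\in[0,1]^d$ and over a centred Gaussian vector $z$ with covariance $\ell^2I$, where $\ell$ is large. For $U\in\{V,W\}$, Parseval's identity yields
\[
\langle\E Y_U^2\rangle\le\sum_{k\ne0}|\hat U(k)|^2\int_0^1\!\!\int_0^1e^{-2\pi^2\ell^2|k|^2(r-r')^2}\dx r\dx r'\le\frac C\ell .
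\]
Since $Y_U$ is bounded, Taylor's formula gives $p_V-p_W=t\,\E Y_{V-W}+R$ with $\langle|R|\rangle\le C/\ell$. The left-hand side is non-negative by (i), and $\langle\E Y_{V-W}\rangle=0$. Hence $\langle|p_V-p_W|\rangle\le C/\ell$, and therefore
\begin{equation}\label{eq:small}
\langle|\E Y_{V-W}|\rangle\le C/\ell .
\end{equation}
On the other hand, let $k\neq0$. The $k$-th Fourier coefficient of $x\mapsto\E Y_{V-W}$ equals $(\hat V(k)-\hat W(k))\Psi(k\cdot z)$, where
\[
\Psi(s)=\int_0^1e^{2\pi isr-4\pi^2t|k|^2r(1-r)}\dx r=\frac{e^{2\pi is}-1}{2\pi is}+O(s^{-2})\qquad(|s|\to\infty).
\]
Thus $\langle|\Psi(k\cdot z)|\rangle\ge c(\log\ell)/\ell$ for large $\ell$. This is compatible with \eqref{eq:small} only if $\hat V(k)=\hat W(k)$.
\end{proof}

The comparison with the free heat semigroup turns out to have two different thresholds.

\begin{cor}
Let $V$ be bounded, real, periodic and non-constant, and let $\tau\in\R$. Then $e^{t(\Delta+V)}\le e^{\tau t}e^{t\Delta}$ for all large $t$ if and only if $\tau>\spb(\Delta+V)$. The reverse inequality holds for all large $t$ if and only if $\tau<\overline V$.
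\end{cor}

\begin{proof}
By Theorem~\ref{thm:periodic}, we have to show that $\Lambda_V(\theta)-|\theta|^2$ has supremum $\Lambda_V(0)$ and infimum $\overline V$. For the supremum, test the eigenvalue equation with $\varphi_\theta^V$. The drift term drops out, and the Rayleigh principle gives $\Lambda_V(\theta)-|\theta|^2\le\Lambda_V(0)$.

For the infimum, let $\theta=n\theta_0$, where $\theta_0$ has rationally independent entries. The symbol of $\Delta+2\theta\cdot\nabla$ tends to infinity at each $k\ne0$ as $n\to\infty$. So the corresponding Fourier coefficients of $\varphi_\theta^V$ tend to $0$, and the $H^2$-bound gives $\nabla\varphi_\theta^V\to0$ in $L^2$. The claim now follows from \eqref{eq:mean}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aro} D.~G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa (3) 22 (1968), 607--694.
\bibitem{AG} S. Arora and J. Gl\"uck, \emph{Criteria for eventual domination of operator semigroups and resolvents}, arXiv:2204.00146.
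\bibitem{BHR} H. Berestycki, F. Hamel and L. Rossi, \emph{Liouville-type results for semilinear elliptic equations in unbounded domains}, Ann. Mat. Pura Appl. 186 (2007), 469--507.
\bibitem{BDS} K. Bogdan, J. Dziuba\'nski and K. Szczypkowski, \emph{Sharp Gaussian estimates for heat kernels of Schr\"odinger operators}, arXiv:1706.06172.
\bibitem{Dav} E.~B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
\bibitem{FKP} M. Fraas, D. Krej\v{c}i\v{r}\'{\i}k and Y. Pinchover, \emph{On some strong ratio limit theorems for heat kernels}, arXiv:0912.4337.
\bibitem{Fri} T. Fritz, \emph{Characterizing the asymptotic and catalytic stochastic orders on topological abelian groups}, arXiv:2004.13655.
\bibitem{GP} D. Ganguly and Y. Pinchover, \emph{On the equivalence of heat kernels of second-order parabolic operators}, arXiv:1606.08601.
\bibitem{GM} J. Gl\"uck and D. Mugnolo, \emph{Eventual domination for linear evolution equations}, Math. Z. 299 (2021).
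\bibitem{HKN} P. Hebbar, L. Koralov and J. Nolen, \emph{Asymptotic behavior of branching diffusion processes in periodic media}, arXiv:2003.01884.
\bibitem{HSU} H. Hess, R. Schrader and D.~A. Uhlenbrock, \emph{Domination of semigroups and generalization of Kato's inequality}, Duke Math. J. 44 (1977), 893--904.
\bibitem{LP} V.~Ya. Lin and Y. Pinchover, \emph{Manifolds with group actions and elliptic operators}, Mem. Amer. Math. Soc. 112 (1994), no.~540.
\bibitem{Mar} G.~A. Margulis, \emph{Positive harmonic functions on nilpotent groups}, Soviet Math. Dokl. 7 (1966), 241--244.
\bibitem{Nag} R. Nagel (ed.), \emph{One-parameter Semigroups of Positive Operators}, Lecture Notes in Math. 1184, Springer, 1986.
\bibitem{NP} R. Nagel and J. Poland, \emph{The critical spectrum of a strongly continuous semigroup}, Adv. Math. 152 (2000), 120--133.
\bibitem{Nor} J.~R. Norris, \emph{Long-time behaviour of heat flow: global estimates and exact asymptotics}, Arch. Rational Mech. Anal. 140 (1997), 161--195.
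\bibitem{NS} J.~R. Norris and D.~W. Stroock, \emph{Estimates on the fundamental solution to heat flows with uniformly elliptic coefficients}, Proc. London Math. Soc. (3) 62 (1991), 373--402.
\bibitem{Ouh} E.~M. Ouhabaz, \emph{Invariance of closed convex sets and domination criteria for semigroups}, Potential Anal. 5 (1996), 611--625.
\bibitem{Str} V. Strassen, \emph{The asymptotic spectrum of tensors}, J. Reine Angew. Math. 384 (1988), 102--152.
\bibitem{ZZ} T. Zheng and L. Zhi, \emph{A Vergleichsstellensatz of Strassen's type for a noncommutative preordered semialgebra through the semialgebra of its fractions}, arXiv:2204.02577.
\end{thebibliography}

\end{document}
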